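\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Kummer surfaces as double quadrics]
      {Kummer surfaces with group scheme $\mu_2$ as double quadrics}
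\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kond\=o and Schr\"oer: in characteristic two,
the Kummer surfaces $\Km(C\times C)$ formed with the cuspidal rational curve and the
group scheme $\mu_2$, the K3 surfaces carrying a certain configuration of thirty curves,
and the supersingular K3 surfaces of Artin invariant at most three are the same surfaces.
The proof rests on the equation $z^2=f(s)g(t)$, familiar from products of elliptic
curves, which can be read off from twenty-four of the curves.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

In characteristic $p\neq 2$, the Kummer surface of a product of two elliptic curves
is the minimal resolution of a double covering
\begin{equation}
\label{double quadric}
z^2=f(s)g(t)
\end{equation}
of the quadric $\PP^1\times\PP^1$, where $f$ and $g$ are separable quartic polynomials.
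The eight branch lines and the sixteen nodes give twenty-four
\emph{$(-2)$-curves}, that is, smooth rational curves on this K3 surface
(see for instance the introduction of \cite{Dolgachev}).

For $p=2$, the quotient of a supersingular abelian surface by the sign involution is rational,
by work of Shioda \cite{Shioda} and Katsura \cite{Katsura}.
Schr\"oer \cite{Schroeer} found a substitute, in which $\alpha_2$ acts on the
product $C\times C$ of two cuspidal rational curves. Shimada and Zhang \cite{SZ} proved
that it produces all supersingular K3 surfaces of Artin invariant $\sigma\leq 2$.
Kond\=o and Schr\"oer \cite{KS} then let $\mu_2$ act instead, and obtained the
following description of the resulting surfaces $\Km(C\times C)$.
The purpose of this paper is to give a simpler proof for it.

\begin{maintheorem}
(See Prop.\ \ref{resolution} and \ref{lattices}, Thm.\ \ref{reconstruction} and \ref{existence})
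For a K3 surface $X$ over an algebraically closed field of characteristic two,
these three conditions are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to some Kummer surface $\Km(C\times C)$ with group scheme $\mu_2$.
\item $X$ contains thirty $(-2)$-curves that have simple normal crossings and
the dual graph of Figure \ref{graph}.
\item $X$ is supersingular, and its Artin invariant satisfies $\sigma\leq 3$.
\end{enumerate}
\end{maintheorem}

The longest step in \cite{KS} is (ii)$\Rightarrow$(i). There two genus-one fibrations
give a map of degree two from $X$ to $\PP^1\times\PP^1$. One then builds a non-normal
$\mu_2$-covering of a contraction of $X$, and identifies it with $C\times C$
by means of its cohomology, two Stein factorizations and the conductor.
We keep the two fibrations, but need none of the subsequent steps. Our observation is that
the quotients $(C\times C)/\mu_2$ are again the surfaces \eqref{double quadric}.
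An affine equation differing from this one by a square already occurs in the proof of
\cite{KS}, Proposition 3.2. The advantage of the product form is that it can be recognized on $X$:
the dual graph shows that the divisor of $f(s)g(t)$ is even, so this function has a square root,
which must generate the function field over $k(s,t)$.

For (iii)$\Rightarrow$(ii) we carry curves over from a model surface, an idea taken from
\cite{SZ} and \cite{KS}. The argument in \cite{KS} needs a model for each value of $\sigma$,
and finds these by determining the rational points of the generic fiber for all actions.
We work with sublattices of finite index, so that the single model
$z^2=(s^4+s)(t^4+t)$ and sixteen evident sections on it suffice.
This is the surface with $\sigma=1$, whose fibration with sixteen sections is known from
Dolgachev and Kond\=o \cite{DK}.
As in \cite{KS}, we rely on the classical description of the Picard lattices of supersingular
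K3 surfaces, recalled in Section \ref{Artin invariants}. Otherwise we use only textbook facts on
surfaces, and no result from \cite{KS} or \cite{Schroeer}.

Several later papers treat related equations. Dolgachev \cite{Dolgachev} studied
inseparable double planes branched along six lines, as analogues of jacobian Kummer surfaces.
Matsumoto \cite{Matsumoto} developed a theory of inseparable Kummer surfaces that includes the
surfaces $\Km(C\times C)$, and obtained projective equations using the Cartier operator.
Katsura, Kond\=o and Sch\"utt (\cite{KKS}, Section 8) gave Weierstra\ss{} equations for
quasielliptic K3 surfaces with five fibers of type $\I_0^*$.

\medskip
There are three sections.
In Section \ref{Double coverings} we derive the equation and resolve its singularities, which gives
(i)$\Rightarrow$(ii). Section \ref{Reconstruction} contains the converse, and
Section \ref{Artin invariants} establishes (ii)$\Leftrightarrow$(iii).

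%===========================================================
\section{Quotients as double coverings}
\label{Double coverings}

Throughout, $k$ is an algebraically closed field of characteristic two.
We call a polynomial a \emph{normalized quartic} if it has degree four and derivative $1$.
Such a polynomial has the form $\lambda_4x^4+\lambda_2x^2+x+\lambda_0$ with $\lambda_4\neq 0$,
and its four roots are distinct.

Let us recall the definition of the Kummer surfaces. The cuspidal rational curve is
$$
C=\Spec k[x]\cup\Spec k[x^{-2},x^{-3}],
$$
and we write $y$ for the coordinate on a second copy. An action of $\mu_2$ amounts to a vector field
with $\delta^2=\delta$, and the kernel of $\delta$ is the structure sheaf of the quotient.
The actions on $C\times C$ considered in \cite{KS}, Section 3 are given by
$$
\delta=P(x)\frac{\partial}{\partial x}+Q(y)\frac{\partial}{\partial y},
$$
where $P$ and $Q$ are normalized quartics.\footnote{In the notation of \cite{KS} we have
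$x=u^{-1}$ and $y=v^{-1}$, and the vector field is scaled so that $\tau=1$.
The two quadratic coefficients may both vanish. This has to be excluded only for the group scheme
$\alpha_2$; for $\mu_2$ it is the case that yields $\sigma=1$ in \cite{KS}.}
By definition, $\Km(C\times C)$ is the minimal resolution of $(C\times C)/\mu_2$.

Put $s=x^2$ and $t=y^2$, and define polynomials by $f(s)=P(x)^2$ and $g(t)=Q(y)^2$.
They arise from $P,Q$ by squaring the coefficients. So they are normalized quartics, and every
pair of normalized quartics occurs. View $fg$ as a section of $\O(4,4)$ on $\PP^1\times\PP^1$, and let
$$
Z_{f,g}=\Spec\bigl(\O\oplus\O(-2,-2)\bigr)
$$
be the double covering with equation $z^2=f(s)g(t)$.

\begin{proposition}
\label{equation}
The quotient $(C\times C)/\mu_2$ is isomorphic to $Z_{f,g}$.
\end{proposition}

\begin{proof}
Since $P-x\in k[s]$ and $s^{-2}P-x^{-3}\in k[s^{-1}]$, we have
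$$
k[x]=k[s]\oplus k[s]P\quadand k[x^{-2},x^{-3}]=k[s^{-1}]\oplus k[s^{-1}]s^{-2}P.
$$
Thus $C$ is the double covering of $\PP^1$ with equation $P^2=f(s)$, and likewise for the second factor.
As an algebra over $\O=\O_{\PP^1\times\PP^1}$, the structure sheaf of $C\times C$ is therefore
$$
\O\ \oplus\ \O(-2,0)P\ \oplus\ \O(0,-2)Q\ \oplus\ \O(-2,-2)PQ.
$$
The derivation $\delta$ is $\O$-linear, with $\delta(P)=P$, $\delta(Q)=Q$ and $\delta(PQ)=0$.
Its kernel consists of the two outer summands, and $z=PQ$ satisfies $z^2=f(s)g(t)$.
\end{proof}

The configuration in the theorem consists of thirty curves
$$
C_0,\quad C_0',\quad E_0,\quad C_i,\quad C_j',\quad E_{ij},\quad E_r
\qquad(1\leq i,j\leq 4,\quad 1\leq r\leq 3).
$$
Its dual graph is the union of the sixteen hexagons $(E_{ij},C_i,C_0',E_0,C_0,C_j')$
and the three edges joining $E_0$ to the $E_r$. Figure \ref{graph} shows it in condensed form;
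the full picture, with the same labels, is Figure 1 in \cite{KS}.

\begin{figure}[ht]
\begin{tikzpicture}[vertex/.style={circle, draw, inner sep=0mm, minimum size=1.6ex}]
\node[vertex]             (Eij) at (0,0)      [label=left:{$E_{ij}$}]{};
\node[vertex, fill=black] (Ci)  at (1.3,0.9)  [label=above:{$C_i$}]{};
\node[vertex, fill=black] (Dj)  at (1.3,-0.9) [label=below:{$C'_j$}]{};
\node[vertex, fill=black] (D0)  at (3.1,0.9)  [label=above:{$C'_0$}]{};
\node[vertex, fill=black] (C0)  at (3.1,-0.9) [label=below:{$C_0$}]{};
\node[vertex]             (E0)  at (4.4,0)    [label=above:{$E_0$}]{};
\node[vertex]             (Er)  at (6.2,0)    [label=right:{$E_r$}]{};
\draw (Eij)--(Ci)--(D0)--(E0)--(C0)--(Dj)--(Eij);
\draw (E0)--(Er);
\end{tikzpicture}
\caption{The edges of the dual graph, where $1\leq i,j\leq 4$ and $1\leq r\leq 3$}
\label{graph}
\end{figure}

\begin{proposition}
\label{resolution}
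The surface $Z=Z_{f,g}$ is normal, with singularities $16A_1+D_4$. Its minimal resolution is a K3 surface
containing thirty $(-2)$-curves with simple normal crossings and the dual graph of Figure \ref{graph}.
\end{proposition}

\begin{proof}
Let $s_1,\ldots,s_4$ and $t_1,\ldots,t_4$ be the roots of $f$ and $g$, and put $s_0=t_0=\infty$.
Write $C_i,C_j'\subset Z$ for the reduced preimages of the lines $s=s_i$ and $t=t_j$,
and use the same letters for strict transforms. For $i,j\geq 1$ these are projective lines, whereas
$C_0$ and $C_0'$ are copies of $C$ with cusp over $(\infty,\infty)$.
As $Z\ra\PP^1\times\PP^1$ is bijective, the ten curves meet only in the points $C_i\cap C_j'$ over $(s_i,t_j)$.
With $\xi=1/s$ and $\eta=1/t$ we can write
$$
\xi^4f=\xi^3+A(\xi)^2\quadand\eta^4g=\eta^3+B(\eta)^2
$$
for polynomials with $A(0),B(0)\neq 0$. In each chart, $z$ denotes the coordinate of the covering.

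\emph{Points with $s,t$ finite.} The partial derivatives of $z^2-fg$ are $g$, $f$ and $0$. So the singular
points are the sixteen points over $f=g=0$. Here $f,g$ are local coordinates on the quadric, hence $z^2=fg$ is a
singularity of type $A_1$. One blowing-up resolves it. The exceptional curve is a smooth conic $E_{ij}$, which
$C_i=\{z=f=0\}$ and $C'_j=\{z=g=0\}$ cross transversally in different points.

\emph{Points with exactly one infinite coordinate,} say $\xi=0$. The equation is $z^2=(\xi^3+A^2)g(t)$, and its
derivative with respect to $t$ takes the value $A(0)^2\neq 0$. Thus $Z$ is smooth.
At $C_0\cap C_j'$ the functions $\xi,z$ are local coordinates and define the two curves,
so these cross transversally.

\emph{The point $\xi=\eta=0$.} In terms of $w=z+AB$ the equation reads
$$
w^2=B^2\xi^3+A^2\eta^3+\xi^3\eta^3.
$$
Blow up the origin. The reduced exceptional curve $E_0$ is the line $w=0$ in $\PP^2$.
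In the chart $\xi=\eta\xi_1$, $w=\eta w_1$ we get
$$
w_1^2=\eta H,\qquad H=B(\eta)^2\xi_1^3+A(\eta\xi_1)^2+\eta^3\xi_1^3.
$$
The restriction $B(0)^2\xi_1^3+A(0)^2$ of $H$ to $E_0=\{\eta=w_1=0\}$ has three simple zeros, all with $\xi_1\neq 0$.
At these $\eta,H$ are local coordinates on the $(\xi_1,\eta)$-plane, so we have three singularities of type $A_1$.
Blowing them up gives curves $E_1,E_2,E_3$ crossing $E_0$ transversally.
At the other points of $E_0$ in this chart the surface is smooth. At its origin, $\xi_1,w_1$ are local coordinates
that define $C_0$ and $E_0$. Hence $C_0$ has become smooth, and crosses $E_0$ transversally.
The chart misses a single point of $E_0$, where by symmetry the same holds for $C_0'$.

We have obtained a resolution $X\ra Z$ and thirty smooth rational curves that intersect as required.
The surface $Z$ is normal, being locally a hypersurface with isolated singularities.
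Its description as a double covering gives $\omega_Z=\O_Z$ and $H^1(Z,\O_Z)=0$.
We only blew up double points, so $\omega_X=\O_X$ by adjunction. Therefore the resolution is minimal and the
singularities are rational double points of the stated types. In particular $H^1(X,\O_X)=0$, and $X$ is a K3 surface.
\end{proof}

%===========================================================
\section{Reconstruction from twenty-four curves}
\label{Reconstruction}

Let $X$ be a K3 surface. Recall that $\Pic(X)$ is torsion-free, and that the intersection form makes it an even lattice
of signature $(1,\rho-1)$. A divisor \emph{of type $\I_0^*$} is a sum $2R_0+R_1+\ldots+R_4$ of $(-2)$-curves,
where $R_1,\ldots,R_4$ are disjoint and have intersection number one with $R_0$.
It is orthogonal to each of its components. We begin with a standard fact.

\begin{lemma}
\label{fibration}
Suppose we are given two or more disjoint divisors $F_i\subset X$ of type $\I_0^*$, and a $(-2)$-curve $S$
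with $S\cdot F_i=1$ for all $i$. Then the $F_i$ are fibers of a morphism $X\ra\PP^1$ with section $S$,
whose general fiber is an integral curve of arithmetic genus one.
\end{lemma}

\begin{proof}
The classes of the $F_i$ are isotropic and mutually orthogonal, hence proportional, and intersecting with $S$ shows that
they are equal. Two of the $F_i$ span a pencil without base points. The resulting morphism $X\ra\PP^1$ has $S$ as a section.
So its fibers are connected, and the general one is integral (\cite{Badescu}, Corollary 7.3), of genus one by adjunction.
Each $F_i$ is connected and vertical with $F_i^2=0$. By Zariski's Lemma it is a rational multiple of a fiber,
and the factor is $S\cdot F_i=1$.
\end{proof}

\begin{lemma}
\label{four points}
Any four distinct points of $\PP^1$ are, in a suitable coordinate, the roots of a normalized quartic.
\end{lemma}

\begin{proof}
The cross-ratio $(a_1-a_3)(a_2-a_4)/\bigl((a_1-a_2)(a_3-a_4)\bigr)$ of the quadruple $(0,1,a,a+1)$ is $a^2$, which takes
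every value in $k\smallsetminus\FF_2$. So we may assume that our points form such a quadruple.
Put $c=a^2+a\neq 0$. Then $c^{-1}(s^2+s)(s^2+s+c)$ has these roots, and its derivative is $1$.
\end{proof}

The next result gives (ii)$\Rightarrow$(i), and uses only part of the configuration.

\begin{theorem}
\label{reconstruction}
Suppose the K3 surface $X$ contains twenty-four $(-2)$-curves $C_i$, $C_j'$, $E_{ij}$, $1\leq i,j\leq 4$ that
intersect as in Figure \ref{graph}. Then $X$ is a Kummer surface $\Km(C\times C)$ with group scheme $\mu_2$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{fibration}, with the curves $C_1'$ and $C_1$ respectively, to the divisors
$$
F_i=2C_i+\sum_{j=1}^4E_{ij}\quadand F_j'=2C_j'+\sum_{i=1}^4E_{ij}.
$$
We obtain two fibrations $s,t:X\ra\PP^1$. By Lemma \ref{four points} we may assume that the $F_i$ lie over the roots of a
normalized quartic $f(s)$, and the $F_j'$ over the roots of a normalized quartic $g(t)$.
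Let $F$ and $F'$ be the fibers of $s$ and $t$ over $\infty$. Then $F\cdot F'=F\cdot F_1'=2$, so the morphism
$(s,t):X\ra\PP^1\times\PP^1$ has degree two. In other words, $[k(X):k(s,t)]=2$.

Every $E_{ij}$ occurs once in $F_i$ and once in $F_j'$. Consequently
$$
\divisor\bigl(f(s)g(t)\bigr)=\sum_{i=1}^4 F_i+\sum_{j=1}^4 F_j'-4F-4F'=2D,
$$
where
\begin{equation}
\label{half}
D=\sum_{i=1}^4C_i+\sum_{j=1}^4C_j'+\sum_{i,j=1}^4E_{ij}-2F-2F'.
\end{equation}
Since $\Pic(X)$ is torsion-free, $D$ is the divisor of a rational function $z$. After scaling it we have $z^2=f(s)g(t)$.
The right-hand side is a non-constant square-free polynomial, hence not a square in $k(s,t)$. It follows that $k(X)=k(s,t,z)$,
so $X$ is birational to $Z_{f,g}$. By Propositions \ref{equation} and \ref{resolution}, the minimal resolution of
$Z_{f,g}$ is a K3 surface of the form $\Km(C\times C)$. Birational K3 surfaces are isomorphic, and the assertion follows.
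\end{proof}

%===========================================================
\section{Sublattices and Artin invariants}
\label{Artin invariants}

As in \cite{KS}, a K3 surface is called \emph{supersingular} if its Picard number is $\rho=22$.
Let us say that a lattice $N$, with dual $N^*$, is \emph{admissible} if it is even of signature $(1,21)$, and
$$
2N^*\subset N\quadand v^2\in\ZZ\ \text{ for all } v\in N^*.
$$
An even overlattice $N'$ of finite index is then admissible as well, because $N\subset N'\subset N'^*\subset N^*$.
We shall use the following classical results:

\begin{itemize}
\item[(A)] The Picard lattice of a supersingular K3 surface in characteristic two is admissible, with discriminant
$-2^{2\sigma}$ for some $1\leq\sigma\leq 10$, the \emph{Artin invariant}
(Artin \cite{Artin}; Rudakov and Shafarevich \cite{RS79}, Theorem 3).
\item[(B)] Admissible lattices with the same discriminant are isometric
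(Nikulin \cite{Nikulin}, Theorem 3.6.2; see also \cite{RS83}, Section 1).
\item[(C)] On a K3 surface, every class $h$ with $h^2>0$ is mapped to a nef class by some isometry of the Picard lattice,
namely a product of reflections and a sign (\cite{RS83}, Section 3; see also \cite{Huybrechts}, Chapter 8, Section 2).
\end{itemize}

Suppose first that $X$ contains the thirty curves. Besides the divisors $F_i$ and $F'_j$ of the previous section we now have
$$
F_0=2E_0+E_1+E_2+E_3+C_0\quadand F_0'=2E_0+E_1+E_2+E_3+C_0'.
$$
By Lemma \ref{fibration}, these are further fibers of $s$ and $t$, respectively. Consider the subgroups
$$
T\subset L\subset\Pic(X),
$$
where $L$ is generated by all thirty curves, and $T$ by the section $C_1'$ and the components of $F_0,\ldots,F_4$.

\begin{proposition}
\label{lattices}
Distinct sections of $s:X\ra\PP^1$ have distinct classes in $\Pic(X)/T$. Moreover $[L:T]=4$, and the lattice $L$ is admissible
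with discriminant $-2^6$. In particular, $X$ is supersingular with $\sigma\leq 3$.
\end{proposition}

\begin{proof}
Suppose that $S-S'\in T$ for two sections $S\neq S'$. As $(S-S')\cdot F=0$, the difference is linearly equivalent to a
vertical divisor. So $S$ and $S'$ cut out two distinct, linearly equivalent smooth points on a general fiber.
This is impossible on an integral curve of arithmetic genus one.

The classes of $F$ and $C_1'$ span a unimodular hyperbolic plane $U$. In each of $F_0,\ldots,F_4$ the four components disjoint
from $C_1'$ span a root lattice $D_4$, and the remaining component has multiplicity one.
Hence $T=U\oplus D_4^{\oplus 5}$. The group $D_4^*/D_4$ is $(\ZZ/2\ZZ)^2$, and its non-zero classes are represented by vectors of
square $-1$. Thus $T$ is admissible, with discriminant $-2^{10}$.

The group $L/T\subset T^*/T$ is annihilated by two, and generated by $C_0',C_2',C_3',C_4'$.
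The class $F'\sim F_0'\sim F_1'$ lies in $T$, because all components of $F_1'$ do. This gives $C_0'\in T$.
Since the divisor \eqref{half} is principal, it also gives $C_2'+C_3'+C_4'\in T$. So $[L:T]\leq 4$, and equality holds
because $C_1',\ldots,C_4'$ are four distinct sections. Therefore $L$ is admissible with discriminant $-2^{10}/4^2=-2^6$.
Finally, $\Pic(X)$ has rank $22$ and its discriminant divides that of $L$.
\end{proof}

The computation of $T$ is valid in any characteristic $p$. Since $\rho=22$ forces $p>0$ and discriminant $-p^{2\sigma}$
with $\sigma\geq 1$, one sees, as in \cite{KS}, that the thirty curves can exist only for $p=2$.

It remains to prove (iii)$\Rightarrow$(ii). The following extends \cite{KS}, Lemma 5.1 from isometric Picard lattices to sublattices.

\begin{lemma}
\label{transport}
Let $X$ and $Y$ be K3 surfaces, and $N\subset\Pic(Y)$ be a sublattice of finite index that is isometric to $\Pic(X)$.
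Then the isometry can be chosen so that each $(-2)$-curve on $Y$ whose class lies in $N$ corresponds to a $(-2)$-curve on $X$.
\end{lemma}

\begin{proof}
Choose $h\in N$ that is ample on $Y$. By (C) we can identify $N$ with $\Pic(X)$ in such a way that $h$ is nef on $X$.
Let $d\in N$ be non-zero with $d^2\geq -2$. By Riemann--Roch, on either surface one of $\pm d$ is effective.
Ampleness on $Y$ gives $d\cdot h\neq 0$. So on either surface, $d$ is effective if and only if $d\cdot h>0$.

Now let $R\subset Y$ be a $(-2)$-curve with class in $N$. On $X$ this class is represented by a sum $D_1+\ldots+D_n$ of integral curves,
with repetitions allowed. Each has $D_i^2\geq -2$, so its class is represented by a non-zero effective divisor on $Y$.
The sum of these $n$ divisors belongs to the linear system $|R|=\{R\}$, whence $n=1$.
Thus $D_1$ is an integral curve with $D_1^2=-2$, which is smooth and rational by adjunction.
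\end{proof}

\begin{theorem}
\label{existence}
Every supersingular K3 surface $X$ with Artin invariant $\sigma\leq 3$ contains thirty $(-2)$-curves with simple normal crossings
and the dual graph of Figure \ref{graph}.
\end{theorem}

\begin{proof}
Let $Y$ be the minimal resolution of the double covering $z^2=(s^4+s)(t^4+t)$. By Proposition \ref{resolution} it is a K3 surface
containing the thirty curves, and by their construction the $F_i$ are fibers of the projection $s:Y\ra\PP^1$.
Form the lattices $T\subset L\subset\Pic(Y)$ as above. The formulas
$$
t=\alpha s+\beta,\qquad z=\alpha^2(s^4+s)\qquad(\alpha,\beta\in\FF_4)
$$
define sixteen sections of this projection. Proposition \ref{lattices} gives $[\Pic(Y):T]\geq 16$,
so the $\FF_2$-vector space $\Pic(Y)/L\subset L^*/L$ has dimension at least two. As $0\leq 3-\sigma\leq 2$, there is a lattice
$$
L\subset N\subset\Pic(Y)\quad\text{with}\quad [N:L]=2^{3-\sigma}.
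$$
It is admissible with discriminant $-2^{2\sigma}$, hence isometric to $\Pic(X)$ by (A) and (B).
Lemma \ref{transport} now yields thirty $(-2)$-curves on $X$ with the same intersection numbers as those on $Y$.
Two of them are disjoint or cross transversally in one point, and no three have a common point because the dual graph
contains no triangle. So they have simple normal crossings.
\end{proof}

%===========================================================
\end{document}
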